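\documentclass[11pt,a4paper]{article}
\usepackage[top=1in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\po}{\preccurlyeq}
\newcommand{\so}{\succcurlyeq}
\newcommand{\wedger}{\wedge^\Lsh}
\newcommand{\veer}{\vee^\Lsh}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{A short proof of the minimal standardizer theorem\\ for Artin-Tits groups of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cumplido proved that the least positive element conjugating a parabolic subgroup $P$ of a spherical type Artin-Tits group to a standard one is the denominator of the $pn$-normal form of the central Garside element $c_P$. We give a short proof of this theorem, including the fact that $c_P$ is well defined. It rests on one minimal length argument and uses only the basic divisibility properties of Artin-Tits monoids.
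\end{abstract}

\section{Introduction}

\noindent Let $B_n$ be the braid group, acting on the curve systems of a disk with $n$ aligned punctures. Every curve system is made round by some positive braid, and \citet{Lee2008} proved that one of these braids is a prefix of all the others. \citet{Cumplido2019} obtained an algebraic counterpart of this result, in which parabolic subgroups take the place of curves, and she found a formula for the minimal element. The aim of this paper is to prove her theorem in a simpler way.

\medskip

Throughout, $A$ is an Artin-Tits group of spherical type, not necessarily irreducible. Thus $A$ has a finite generating set $\Sigma$ and one relation
$$\underbrace{\cdots sts}_{m_{s,t}\text{ letters}}=\underbrace{\cdots tst}_{m_{s,t}\text{ letters}}\qquad (m_{s,t}=m_{t,s}\geq 2)$$
for each pair of distinct $s,t\in\Sigma$, and it becomes finite when the relations $s^2=1$ are added. The elements of the monoid $A^+$ generated by $\Sigma$ are called positive. We write $x\po y$ ($x$ is a \emph{prefix} of $y$) if $x^{-1}y\in A^+$, and $y\so x$ ($x$ is a \emph{suffix} of $y$) if $yx^{-1}\in A^+$.

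\begin{definition}
For $X\subseteq\Sigma$, the subgroup $A_X$ generated by $X$ is a \textbf{standard parabolic subgroup}, and its conjugates are the \textbf{parabolic subgroups}. A \textbf{standardizer} of a parabolic subgroup $P$ is an element $\beta\in A^+$ such that $\beta^{-1}P\beta$ is standard. It is the \textbf{minimal standardizer} of $P$ if it is a prefix of every standardizer of $P$.
\end{definition}

Let $\Delta_X$ be the least common multiple of the elements of $X$. The \textbf{central Garside element} $c_X$ is $\Delta_X$ if this element is central in $A_X$, and $\Delta_X^2$ otherwise. An expression $ab^{-1}$ with $a,b\in A^+$ is in \textbf{$pn$-normal form} if no generator is a suffix of both $a$ and $b$. We will prove the following statement.

\begin{theorem}[\citealp{Cumplido2019}]\label{main}
Let $P=\alpha A_X\alpha^{-1}$ be a parabolic subgroup of $A$. The element $c_P=\alpha c_X\alpha^{-1}$ depends only on $P$. If $c_P=ab^{-1}$ is in $pn$-normal form, then $b$ is the minimal standardizer of $P$.
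\end{theorem}

The original proof has three parts. The first shows that $c_P$ is well defined. It relies on the description of the elements conjugating one standard parabolic subgroup into another \citep[Proposition~2.1]{Godelle2003}, which extends \citep[Theorem~5.2]{Paris1997}, and it then splits $A_X$ into irreducible components and compares their centers. The second part shows that $b$ is a prefix of every positive element conjugating $c_P$ into $A^+$. The third reduces the fraction $(\alpha c_X)\alpha^{-1}$ by removing generators and elementary ribbons $\Delta_{X\cup\{t\}}\Delta_X^{-1}$ from the end of $\alpha$. The first part was later taken as an input in \citep{CGGW2019}, and the elements $c_P$ were studied in a larger class of Garside groups in \citep{GM2022}.

We keep from Cumplido's proof the idea of shortening the conjugating element, which goes back to \citet{Paris1997}, and we make two changes.

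The main one is to do the shortening first, before anything is known about $c_P$. We then observe that it already implies that $c_P$ is well defined, because the denominator of an element of a standard parabolic subgroup lies in that subgroup. So the first part of the original proof shrinks to a few lines, and minimality becomes immediate. We do not use the theorems of Paris and Godelle, the irreducible components, the description of their centers, or the theorem of \citet{Vanderlek1983} on the presentation of $A_X$.

The other change is in the shortening step. In place of ribbons we use the least common multiple of $c_X$ and a generator $t$. One defining relation is enough to see that this element conjugates $X$ into $\Sigma$, and the cases $c_X=\Delta_X$ and $c_X=\Delta_X^2$ need not be distinguished.

Section~\ref{sprelim} collects the classical facts that we need. Section~\ref{sshort} contains the minimal length argument, and Section~\ref{sstand} deduces Theorem~\ref{main} from it.

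\section{Preliminaries on Garside theory}\label{sprelim}

For $X\subseteq\Sigma$, let $A_X^+$ be the monoid generated by $X$. The relations are homogeneous, so there is a homomorphism $|\cdot|\colon A\to\mathbb Z$ sending every generator to $1$, which we call the length. The order $\po$ is invariant under left multiplication, and $\so$ is invariant under right multiplication. The next proposition is the only result that we use without proof.

\begin{proposition}[\citealp{Brieskorn1972,Deligne1972}]\label{classical}\leavevmode
\begin{enumerate}
\item Two positive words that are equal in $A$ are connected by the defining relations through positive words. In particular, they involve the same generators.
\item Both $\po$ and $\so$ are lattice orders on $A$. Denote the gcd and the lcm for $\so$ by $\wedger$ and $\veer$. For distinct $s,t\in\Sigma$, the element $s\veer t$ is represented by both sides of the relation between $s$ and $t$.
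\item For $X\subseteq\Sigma$, the lcm $\Delta_X$ of $X$ is the same for both orders and lies in $A_X^+$, and $\Delta_X^2$ is central in $A_X$. (By convention $\Delta_\emptyset=1$.)
\end{enumerate}
\end{proposition}

By the first statement, $A_X^+\cap\Sigma=X$ and
\begin{equation}\label{factors}
p,q\in A^+ \text{ and } pq\in A_X^+\quad\Longrightarrow\quad p,q\in A_X^+ .
\end{equation}
Hence the central element $\Delta_X^2$ of $A_X$ satisfies $\Delta_X^2s^{-1}\in A_X^+$ for every $s\in X$, and therefore
\begin{equation}\label{clear}
x\in A_X\quad\Longrightarrow\quad x\Delta_X^{2k}\in A_X^+\ \text{ for all large } k.
\end{equation}

For $a,b\in A^+$, the expression $ab^{-1}$ is in $pn$-normal form exactly when $a\wedger b=1$. The following properties of this normal form are well known \citep{Charney1995,Godelle2007}, and we include their proofs.

\begin{lemma}\label{fractions}
Let $x=ab^{-1}$ be in $pn$-normal form.
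\begin{enumerate}
\item If $x=pq^{-1}$ with $p,q\in A^+$, then $a\po p$ and $b\po q$. In particular, the $pn$-normal form of $x$ is unique.
\item If $x\in A_Z$ for some $Z\subseteq\Sigma$, then $a,b\in A_Z^+$. In particular, $A_Z\cap\Sigma=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, put $d=a^{-1}p=b^{-1}q$. Then $d=(a\wedger b)d=p\wedger q$, which is positive. For the second, by \eqref{clear} we can choose $p$ and $q$ in $A_Z^+$, and then \eqref{factors} applies to $p=ad$ and $q=bd$. Taking $x=a\in\Sigma$ and $b=1$ gives the last claim.
\end{proof}

\begin{lemma}\label{transport}
If $w\in A$ and $X,Y\subseteq\Sigma$ satisfy $wXw^{-1}=Y$, then $wc_Xw^{-1}=c_Y$.
\end{lemma}

\begin{proof}
By \eqref{factors}, $\Delta_X$ is the unique shortest element of $A_X^+$ that lies in $A_X^+s$ for every $s\in X$. Conjugation by $w$ is a length preserving isomorphism $A_X^+\to A_Y^+$ taking $X$ to $Y$. So it takes $\Delta_X$ to $\Delta_Y$, and one of these is central in its monoid if and only if the other is.
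\end{proof}

\section{Shortening a conjugating element}\label{sshort}

The next lemma uses only that $c_X$ is an element of $A_X^+$ which commutes with each $s\in X$ and has each $s\in X$ as a suffix.

\begin{lemma}\label{key}
Let $X\subseteq\Sigma$, $t\in\Sigma\setminus X$ and $w=c_X\veer t$. Then $wXw^{-1}\subseteq\Sigma$ and $|w|>|c_X|$.
\end{lemma}

\begin{proof}
Let $s\in X$. Write $s\veer t$ as the alternating word that ends with $t$. After appending $s$, the last $m_{s,t}$ letters spell $s\veer t$ again, so $(s\veer t)s\so t$. Moreover $w\so s\veer t$, because $w\so c_X\so s$ and $w\so t$. Therefore
$$ws\so (s\veer t)s\so t\qquad\text{and}\qquad ws\so c_Xs=sc_X\so c_X .$$
It follows that $ws\so c_X\veer t=w$. Thus $wsw^{-1}$ is a positive element of length $1$, that is, a generator.

Finally, $t$ is not a suffix of $c_X$ by \eqref{factors}, so $c_X$ is a proper suffix of $w$.
\end{proof}

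\begin{remark}
The element $wc_X^{-1}$ plays the role of the elementary ribbon $\Delta_{X\cup\{t\}}\Delta_X^{-1}$ of \citep{Paris1997,Godelle2003}, to which it is visibly equal when $c_X=\Delta_X$. Building conjugating elements out of least common multiples is a standard idea in Garside theory; see for instance \citep{Godelle2010}.
\end{remark}

\begin{proposition}\label{shortest}
For every $X\subseteq\Sigma$ and $\alpha\in A$ there are $Y\subseteq\Sigma$ and $b\in A^+$ such that
\begin{equation}\label{pair}
\alpha A_X\alpha^{-1}=bA_Yb^{-1},\qquad \alpha c_X\alpha^{-1}=bc_Yb^{-1},
\end{equation}
and $(bc_Y)\,b^{-1}$ is in $pn$-normal form.
\end{proposition}

\begin{proof}
Pairs $(Y,b)$ with $b\in A^+$ satisfying \eqref{pair} exist: by \eqref{clear}, we can take $(X,\alpha\Delta_\Sigma^{2k})$ for large $k$. Choose one with $|b|$ minimal, and suppose that some $t\in\Sigma$ is a suffix of both $b$ and $bc_Y$.

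If $t\in Y$, then $bt^{-1}$ is positive and shorter than $b$, and $(Y,bt^{-1})$ satisfies \eqref{pair}. This is a contradiction.

If $t\notin Y$, let $w=c_Y\veer t$. Both $c_Y$ and $t$ are suffixes of $bc_Y$, so $bc_Y=b'w$ with $b'\in A^+$. By Lemma~\ref{key}, $|b'|<|b|$ and $Y'=wYw^{-1}$ is a subset of $\Sigma$. Conjugation by $b^{-1}b'=c_Yw^{-1}$ takes $A_{Y'}$ to $A_Y$ and, by Lemma~\ref{transport}, it takes $c_{Y'}$ to $c_Y$. So $(Y',b')$ satisfies \eqref{pair}, again a contradiction.
\end{proof}

\section{Standardizing a parabolic subgroup}\label{sstand}

We apply Proposition~\ref{shortest} twice: first to see that $c_P$ is well defined, and then to standardize $P$. The first application is related to the use of reduced fractions in \citep{GM2022}, where one also conjugates by denominators without leaving a parabolic subgroup.

\begin{proposition}\label{welldefined}
Let $X,Z\subseteq\Sigma$ and $\alpha,\beta\in A$. If $\alpha A_X\alpha^{-1}=\beta A_Z\beta^{-1}$, then $\alpha c_X\alpha^{-1}=\beta c_Z\beta^{-1}$.
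\end{proposition}

\begin{proof}
Replacing $\alpha$ by $\beta^{-1}\alpha$, we may assume that $\beta=1$. Take $(Y,b)$ as in Proposition~\ref{shortest}. The element $\alpha c_X\alpha^{-1}$ lies in $A_Z$, so its denominator $b$ lies in $A_Z$ by Lemma~\ref{fractions}. Then $A_Y=b^{-1}A_Zb=A_Z$, so $Y=Z$ by the same lemma. Hence $\alpha c_X\alpha^{-1}=bc_Zb^{-1}=c_Z$.
\end{proof}

\begin{theorem*}
Let $P=\alpha A_X\alpha^{-1}$ be a parabolic subgroup of $A$. The element $c_P=\alpha c_X\alpha^{-1}$ depends only on $P$. If $c_P=ab^{-1}$ is in $pn$-normal form, then $b$ is the minimal standardizer of $P$.
\end{theorem*}

\begin{proof}
The first claim is Proposition~\ref{welldefined}. The $pn$-normal form is unique, so $b$ is the element given by Proposition~\ref{shortest}, and $b^{-1}Pb$ is standard. Let $\beta$ be any standardizer of $P$, say $P=\beta A_Z\beta^{-1}$. Then $c_P=(\beta c_Z)\beta^{-1}$ is a quotient of positive elements, so $b\po\beta$ by Lemma~\ref{fractions}.
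\end{proof}

Two other known results follow at once. The first is the part of \citep[Proposition~2.1]{Godelle2003} that concerns $c_X$, which is now a consequence rather than an ingredient. The second is the lattice property of standardizers from \citep{Cumplido2019}, obtained here without summit sets or sliding circuits.

\begin{corollary}
Let $P$ be a parabolic subgroup of $A$.
\begin{enumerate}
\item For $Z\subseteq\Sigma$, we have $P\subseteq A_Z$ if and only if $c_P\in A_Z$.
\item For $g\in A$, the subgroup $g^{-1}Pg$ is standard if and only if $g^{-1}c_Pg$ is positive. The standardizers of $P$ form a sublattice of $(A^+,\po)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $P\subseteq A_Z$, then $c_P\in A_Z$ because $c_P\in P$. Conversely, let $c_P\in A_Z$ and take $(Y,b)$ as in Proposition~\ref{shortest}. By Lemma~\ref{fractions}, $b$ and $bc_Y$ lie in $A_Z^+$. Every element of $Y$ is a suffix of $bc_Y$, so $Y\subseteq Z$ by \eqref{factors}, and $P=bA_Yb^{-1}\subseteq A_Z$.

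For the second statement, a parabolic subgroup is standard exactly when its minimal standardizer is $1$. By Theorem~\ref{main}, this happens exactly when its central Garside element is positive, and the central Garside element of $g^{-1}Pg$ is $g^{-1}c_Pg$. So the set of standardizers of $P$ is $\{g\in A^+\mid g\po c_Pg\}$. This set is closed under gcd and lcm, because left multiplication by $c_P$ is an automorphism of the lattice $(A,\po)$.
\end{proof}

\end{document}
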